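\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{pr}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Aut}{\mathfrak{Aut}}
\newcommand{\DAut}{\mathfrak{DAut}}
\newcommand{\PIC}{\mathfrak{Pic}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Supp}{\mathrm{Supp}}
\newcommand{\pr@}{\mathrm{pr}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[Derived automorphisms of superschemes]{Derived automorphism group functors and reconstruction of proper superschemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Zubkov, the automorphisms of a proper superscheme $X$ form a locally algebraic group superscheme. We prove that the Fourier--Mukai autoequivalences of $X$ do as well, and that $\Aut(X)^0\ltimes\PIC(X)^0$ is a derived invariant. Neither smoothness nor projectivity is assumed. We use this invariant to reconstruct smooth proper superschemes from their derived categories. Our criterion covers ample and anti-ample Berezinians, and also many trivial ones. In particular, it applies to every supercurve of genus at least two. In the opposite direction, we construct an odd projective duality which shows that the derived category determines neither the bosonic reduction nor its topological type, even when this reduction is a Fano surface. It does determine the $K$-motive of the reduction. Finally, a supercurve of genus one can have arbitrarily many Fourier--Mukai partners.
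\end{abstract}
\maketitle

\section*{introduction}

Matsumura and Oort \cite{mats-oort} proved that the automorphism group functor of a proper scheme is a locally algebraic group scheme, and Zubkov \cite{zub} extended their theorem to proper superschemes. Automorphisms are only a part of the symmetries of the derived category of a superscheme $X$. The aim of this paper is to represent the whole group of Fourier--Mukai symmetries, and to use it to find out how much of $X$ the derived category remembers.

For smooth projective varieties both problems are classical. The group $\Aut(X)^0\times\PIC(X)^0$ is a derived invariant by Rouquier \cite{rouq}, and it is the identity component of the group of autoequivalences (see Rosay \cite{rosay}, and \cite[Section 5]{perry} for gerbes in smooth families). To\"en and Vaqui\'e \cite{tv} represented the autoequivalences of any smooth and proper dg category. Bondal and Orlov \cite{bo} reconstructed the varieties with ample or anti-ample canonical sheaf, and Ballard \cite{ballard} extended this to Gorenstein varieties. These theorems do not apply to superschemes. Even for smooth $X$, the structure sheaf of the diagonal is not perfect as soon as there is one odd coordinate. Moreover, many basic examples are not superprojective (cf. \cite{brp}). As we will see, some of the answers change as well.

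Throughout, $\Bbbk$ is an algebraically closed field of characteristic different from $2$. Superschemes are separated and of finite type over $\Bbbk$, except for those which represent group functors. Proper superschemes are assumed to be connected. The bosonic reduction of $X$, that is, its largest purely even closed supersubscheme, is denoted by $X_{ev}$. Two proper superschemes are called \emph{derived equivalent}, or \emph{Fourier--Mukai partners}, if there is an invertible kernel on their product (see the first section). Families of invertible kernels on $X\times X$ form a group functor $\DAut(X)$.

Our first result (Theorem \ref{main}) is that for any proper superscheme $X$ the functor $\DAut(X)$ is a locally algebraic group superscheme, in which $\Aut(X)\ltimes\PIC(X)$ is open. Therefore any Fourier--Mukai partner $Y$ of $X$ satisfies
\[\Aut(X)^0\ltimes\PIC(X)^0\simeq\Aut(Y)^0\ltimes\PIC(Y)^0 .\]
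As in \cite{rosay, rouq}, the point is that a small deformation of the graph of an automorphism is again a graph. Together with Zubkov's theorem and a description of $\PIC(X)$, this gives representability without any further criterion.

Our second result (Theorem \ref{reconstruction} and Corollary \ref{three cases}) is a reconstruction theorem. It implies that a smooth proper superscheme $X$ has no smooth partners other than itself, and that
\[\DAut(X)\simeq(\Aut(X)\ltimes\PIC(X))\times\mathbb{Z}\times\mathbb{Z}_2,\]
in each of the following cases:
\begin{enumerate}
\item the Berezinian sheaf of $X$ is ample or anti-ample on $X_{ev}$;
\item $X$ is projected, and $X_{ev}$ has a finite Albanese morphism and nonzero Euler characteristic;
\item $X_{ev}$ is a curve of genus at least two.
\end{enumerate}
The first case is the super analog of the Bondal--Orlov theorem. In the other two cases the odd conormal bundle is arbitrary. They include Calabi--Yau supermanifolds, such as $N=2$ super Riemann surfaces, on which the Serre functor gives no information. There we replace the Serre functor by the group $\DAut(X)^0$. For varieties, this use of Rouquier's isomorphism goes back to Popa and Schnell \cite{ps}.

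Our third result (Theorem \ref{duality}) shows that reconstruction can fail in a new way. If $\mathcal{V}$ is a vector superbundle of rank $r|r$, then the projective superbundles $\mathbb{P}(\mathcal{V})$ and $\mathbb{P}(\Pi\mathcal{V}^*)$ are derived equivalent. It follows that the projectivizations of \emph{any} two vector bundles of the same rank on a smooth projective variety are the bosonic reductions of two smooth partners. For instance, $\mathbb{P}^1\times\mathbb{P}^1$ and the blow-up of $\mathbb{P}^2$ at a point occur in this way. So neither the derived category of $X_{ev}$ nor, over $\mathbb{C}$, its topological type is a derived invariant of $X$. What survives is the $K$-motive of $X_{ev}$ (Proposition \ref{motive}). The construction was suggested by the standard flop \cite{bo2}, viewed through linear Koszul duality \cite{mr}, but our proof is a direct computation.

The sections are arranged as follows. The first section introduces kernels. In the second we describe the Picard functor of an arbitrary proper superscheme. In the third we show that the kernel of $\Aut(X)_{ev}\to\Aut(X_{ev})$ is affine and algebraic, which answers \cite[Question 15.5]{zub}. The fourth section characterizes graphs among kernels, and the fifth proves the representability theorem. The sixth and seventh sections deal with the invariants of $X_{ev}$ and with reconstruction. The odd projective duality occupies the eighth section. In the last section we show that the restriction on the genus in (3) cannot be dropped: unlike an elliptic curve, a supercurve of genus one can have arbitrarily many partners. We do not classify the partners in the cases left open by our criterion.

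\section{Superschemes and kernels}

The background for this section can be found in \cite{brp, zub}.

Let $X$ be a superscheme. The superideal sheaf generated by $(\cO_X)_1$ is denoted by $\mathcal{J}_X$. It is nilpotent and it defines $X_{ev}$. The ringed space $X_0=(|X|,(\cO_X)_0)$ is a scheme of finite type, and $\cO_X$ is a coherent $\cO_{X_0}$-module. The superscheme $X$ is proper, or affine, if and only if $X_0$ is. The parity shift is denoted by $\Pi$. A \emph{line bundle} is a locally free supermodule of rank $1|0$, while an \emph{invertible sheaf} may have rank $1|0$ or $0|1$.

Let $D(X)$ be the derived category of $\cO_X$-supermodules with quasi-coherent cohomology. Its morphisms are even. Let $D^b(X)$ be the full subcategory of complexes with bounded coherent cohomology, and let $\mathrm{Perf}(X)$ be that of perfect complexes. An object of $D^b(X)$ is perfect if and only if it has finite Tor-dimension. Its \emph{support} is the union of the supports of its cohomology sheaves. Passing to $X_0$, one sees that proper direct images preserve $D^b$. Direct images are computed by \v{C}ech complexes, so the projection formula and Tor-independent base change hold as they do for schemes. Tensor products and inverse images of complexes are always derived.

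Let $X$ and $Y$ be proper superschemes and let $S=\mathrm{SSpec}(A)$, where $A$ is a finitely generated superalgebra. Write $X_S=X\times S$. A \emph{kernel from $X$ to $Y$ over $S$} is an object $P\in D^b(X\times Y\times S)$ of finite Tor-dimension over both $X_S$ and $Y_S$. If $S$ is not mentioned, then $A=\Bbbk$. A kernel defines the functor
\[\Phi_P: D(X_S)\to D(Y_S),\qquad F\mapsto R\mathrm{pr}_{2*}(P\otimes\mathrm{pr}_1^*F).\]
It commutes with $\Pi$, has finite cohomological amplitude, and preserves $D^b$ and $\mathrm{Perf}$. If $Q$ is a kernel from $Y$ to $Z$ over $S$, then
\[Q\circ P=R\mathrm{pr}_{13*}(\mathrm{pr}_{12}^*P\otimes\mathrm{pr}_{23}^*Q)\]
is a kernel from $X$ to $Z$, and $\Phi_{Q\circ P}\simeq\Phi_Q\Phi_P$. Up to isomorphism, composition is associative, commutes with base change in $S$, and has the structure sheaf $\cO_\Delta$ of the diagonal as its unit. Thus one can speak about \emph{invertible} kernels. For such a kernel $\Phi_P$ is an equivalence.

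We define $\DAut(X)(A)$ to be the group of invertible kernels from $X$ to $X$ over $S$, taken up to isomorphism and up to tensoring with line bundles on $S$. All group functors below are considered on finitely generated superalgebras. Locally algebraic superschemes form a full subcategory of the category of such functors.

An $S$-isomorphism $f: X_S\to Y_S$ and a line bundle $L$ on $X_S$ define the invertible kernel $K(f,L)=(\Gamma_f)_*L$, where $\Gamma_f$ is the graph morphism. We have
\begin{equation}\label{law}
K(g,M)\circ K(f,L)\simeq K(gf,L\otimes f^*M).
\end{equation}
The kernels $\Pi^{\varepsilon}K(f,L)[d]$, where $\varepsilon\in\mathbb{Z}_2$ and $d\in\mathbb{Z}$, are called \emph{standard}.

We will use the following two theorems of Zubkov \cite[Theorems 17.3 and 18.3]{zub}. For proper $X$, the functor $\Aut(X)$ of $S$-automorphisms of $X_S$ is a locally algebraic group superscheme. It is smooth if $\mathrm{H}^1(X,\mathcal{T}_X)=0$, where $\mathcal{T}_X$ is the tangent sheaf.

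\section{Picard group functor}

Let $\Pic(X)$ be the group of line bundles on $X$. For proper $X$ set $\PIC(X)(A)=\Pic(X_S)/\Pic(S)$. Picard superschemes over a base were constructed in \cite[Section 5]{brp} under superprojectivity and further assumptions. Over a field, properness is enough.

\begin{lm}\label{units}
There is an isomorphism, natural in $A$,
\[\Pic(X_S)\simeq\Pic(X_0\times S_0)\times\bigl(\mathrm{H}^1(X,\cO_X)_1\otimes A_1\bigr).\]
\end{lm}
\begin{proof}
The even component of $\cO_{X_S}$ is $\mathcal{R}=\mathcal{R}_+\oplus\mathcal{R}_-$, where $\mathcal{R}_+=\cO_{X_0\times S_0}$ and $\mathcal{R}_-=(\cO_X)_1\boxtimes(\cO_S)_1$. We have $\mathcal{R}_-=\mathcal{M}\otimes_{\mathcal{R}_+}\mathcal{N}$ for the odd subsheaves $\mathcal{M}=(\cO_X)_1\boxtimes(\cO_S)_0$ and $\mathcal{N}=(\cO_X)_0\boxtimes(\cO_S)_1$. Odd sections have square zero. Hence the rule $(m,n)\mapsto 1+mn$ turns sums in either argument into products. It is also $\mathcal{R}_+$-balanced, so it defines a morphism of abelian sheaves $e:\mathcal{R}_-\to\mathcal{R}^{\times}$.

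We claim that $(u,\rho)\mapsto u\,e(\rho)$ is an isomorphism $\mathcal{R}_+^{\times}\times\mathcal{R}_-\to\mathcal{R}^{\times}$. The ideal $\mathcal{I}=\mathcal{R}\mathcal{R}_-$ is nilpotent. Filter $\mathcal{R}^{\times}$ by the subgroups $1+\mathcal{I}^j$, and filter $\mathcal{R}_+^{\times}$ and $\mathcal{R}_-$ by their intersections with $1+\mathcal{I}^j$ and $\mathcal{I}^j$ respectively. Then $\mathcal{R}/\mathcal{I}=\mathcal{R}_+/\mathcal{R}_-^2$ and $\mathcal{I}^j/\mathcal{I}^{j+1}=\mathcal{R}_-^j/\mathcal{R}_-^{j+2}$. The graded pieces of even degree are thus those of $\mathcal{R}_+^{\times}$. If $j$ is odd and $\rho\in\mathcal{R}_-^j$, write locally $\rho=\sum c_im_in_i$ with $c_i\in\mathcal{R}_-^{j-1}\subseteq\mathcal{R}_+$. Then $e(\rho)=\prod(1+c_im_in_i)\equiv 1+\rho$ modulo $\mathcal{I}^{j+1}$. So our map is bijective on all graded pieces, which proves the claim.

Now take $\mathrm{H}^1$ and use that $S_0$ is affine.
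\end{proof}

\begin{pr}\label{picard}
For any proper superscheme $X$, the functor $\PIC(X)$ is a locally algebraic group superscheme. It is the product of the Picard scheme of $X_0$ and the purely odd vector group $A\mapsto\mathrm{H}^1(X,\cO_X)_1\otimes A_1$.
\end{pr}
\begin{proof}
The fppf Picard sheaf of the proper scheme $X_0$ is a locally algebraic group scheme \cite{murre}. Its value on an affine scheme $T$ is $\Pic(X_0\times T)/\Pic(T)$. Indeed, $\cO(X_0)$ is a finite dimensional local algebra. So the direct image of $\mathbb{G}_m$ along $X_0\times T\to T$ is the product of $\mathbb{G}_m$ and an iterated extension of additive groups. The second factor has no higher cohomology on $T$, and a $\Bbbk$-point of $X_0$ shows that $\mathrm{H}^2(T,\mathbb{G}_m)\to\mathrm{H}^2(X_0\times T,\mathbb{G}_m)$ is injective. The assertion now follows from the Leray spectral sequence.

Since $\Pic(S)=\Pic(S_0)$ and $\mathrm{H}^1(X,\cO_X)$ is finite dimensional, it remains to apply Lemma \ref{units}.
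\end{proof}

\section{The kernel of $\Aut(X)_{ev}\to\Aut(X_{ev})$}

Let $X$ be proper, and let $\mathfrak{N}$ be the kernel of the natural morphism $\Aut(X)_{ev}\to\Aut(X_{ev})$. It is asked in \cite[Question 15.5]{zub} whether $\mathfrak{N}$, or a certain closed subgroup of it, is algebraic.

\begin{pr}\label{kernel}
The group scheme $\mathfrak{N}$ is affine and algebraic.
\end{pr}
\begin{proof}
For a purely even algebra $A$, let $\mathfrak{M}(A)$ be the monoid of $S$-endomorphisms of $X_S$ which restrict to the identity of $X_{ev}\times S$. Its elements are the $A$-linear superalgebra endomorphisms $g$ of $\cO_{X_S}$ with $g(u)-u\in\mathcal{J}_{X_S}$ for all local sections $u$.

Choose $t$ with $\mathcal{J}_X^{t+1}=0$. The commutator of $g$ with multiplication by an even section $u$ is $(g(u)-u)g$. Hence $g$ is an even $A$-linear differential operator of order at most $t$ on the $\cO_{X_0\times S}$-module $\cO_{X_S}$. By flat base change such operators form the module $W\otimes A$. Here $W$ is the even part of $\Hom_{\cO_{X_0}}(\mathcal{P}^t(\cO_X),\cO_X)$, and $\mathcal{P}^t$ denotes principal parts. Since $X_0$ is proper, $W$ is finite dimensional.

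Let $u$ and $v$ run over the sections of $\cO_X$ on the members of an affine covering. The conditions $g(1)=1$, $g(uv)=g(u)g(v)$ and $g(u)-u\in\mathcal{J}_{X_S}$ are polynomial equations on $W$. Thus $\mathfrak{M}$ is a closed subscheme of $W$. Finally, $\mathfrak{N}$ is the closed subscheme of $\mathfrak{M}\times\mathfrak{M}$ defined by $gh=hg=1$.
\end{proof}

\section{Kernels supported on graphs}

For a closed point $y$ we write $\Bbbk(y)$ for the even skyscraper sheaf of length one at $y$.

\begin{lm}\label{graph}
Let $T$ be a superscheme, let $Y$ be a proper superscheme, and let $P\in D^b(T\times Y)$. Call a closed point $t\in T$ good if the derived restriction $P_t$ of $P$ to $\{t\}\times Y$ is isomorphic to $\Bbbk(y)$ for some $y$. Then the good points are the closed points of an open supersubscheme $U\subseteq T$. Moreover,
\[P|_{U\times Y}\simeq(\Gamma_f)_*L\]
for a unique morphism $f: U\to Y$ and a line bundle $L$ on $U$, unique up to isomorphism.
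\end{lm}
\begin{proof}
Let $P_t\simeq\Bbbk(y)$, and let $V$ be an affine neighborhood of $y$. Nakayama's lemma, applied to the highest nonzero cohomology of a stalk of $P$, shows that $\Supp(P)$ meets $\{t\}\times Y$ only at $(t,y)$. Since $Y$ is proper, we can shrink $T$ around $t$ so that $T$ is affine and $\Supp(P)\subseteq T\times V$.

The cohomology modules of $M=R\Gamma(T\times Y,P)$ are finitely generated over $\cO(T)$. They coincide with the modules of sections of the cohomology sheaves of $P$ on the affine superscheme $T\times V$. By base change, $M\otimes\Bbbk(t)\simeq R\Gamma(Y,P_t)=\Bbbk$. So the minimal free resolution of $M$ over $\cO_{T,t}$ consists of one term of rank $1|0$ in degree zero. After shrinking $T$ again, $P$ is a sheaf and its module of sections is freely generated over $\cO(T)$ by an even element $m$.

For $v\in\cO(V)$ write $vm=\phi(v)m$ with $\phi(v)\in\cO(T)$. Then $\phi$ is a superalgebra morphism, and $P$ is the structure sheaf of the graph of the corresponding morphism $T\to V$. In particular, all closed points near $t$ are good. The graph is defined by the annihilator of $P$, and $L=\mathrm{pr}_{1*}P$. This proves the uniqueness and allows one to glue.
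\end{proof}

\begin{lm}\label{iso}
Let $P$ be an invertible kernel from $X$ to $Y$ over $S$. If all closed points of $X_S$ are good, then $P\simeq K(f,L)$ for an $S$-isomorphism $f:X_S\to Y_S$ and a line bundle $L$.
\end{lm}
\begin{proof}
Lemma \ref{graph} gives an $S$-morphism $f$ and a line bundle $L$ with $\Phi_P=Rf_*(L\otimes -)$. Therefore $Rf_*$ is an equivalence. Its left adjoint $f^*$ is then a quasi-inverse, so $\cO_{Y_S}\to Rf_*\cO_{X_S}$ is an isomorphism. Moreover, $f$ is injective on closed points, because $Rf_*\Bbbk(x)=\Bbbk(f(x))$. The induced morphism $(X_S)_0\to(Y_S)_0$ is proper and quasi-finite, hence finite. Thus $f$ is affine, and it is an isomorphism.
\end{proof}

The next argument is that of Bondal and Orlov \cite{bo}, with the parities taken into account.

\begin{lm}\label{finite support}
Let $P$ be an invertible kernel from $Y$ to $X$. If $\Phi_P(\Bbbk(y))$ has finite support for every closed point $y$, then $P$ is standard.
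\end{lm}
\begin{proof}
Set $G=\Phi_P(\Bbbk(y))=P_y$. Since $\Phi_P$ is an equivalence, we have
\[\Hom(G,G)=\Bbbk,\qquad\Hom(G,\Pi G)=0,\qquad\Hom(G,\Pi^{\varepsilon}G[i])=0\ \mbox{ for } i<0 .\]
In particular, $G$ is indecomposable, so it is supported at one point $x$. Let $H^a$ and $H^b$ be its lowest and highest nonzero cohomology sheaves. They have finite length. Mapping a simple quotient of $H^b$ into the socle of $H^a$, we get a morphism $h:H^b\to\Pi^{\varepsilon}H^a$, for some $\varepsilon$, whose image has length one. The composition
\[G\to H^b[-b]\to\Pi^{\varepsilon}H^a[-b]\to\Pi^{\varepsilon}G[a-b]\]
induces $h$ on cohomology, so it is nonzero. Hence $a=b$, $\varepsilon=0$, and $h$ is a nonzero scalar. This shows that $G\simeq\Pi^{\delta}\Bbbk(x)[d]$ for some $\delta$ and $d$.

By Lemma \ref{graph}, applied to $\Pi^{\delta}P[-d]$, the pair $(\delta,d)$ is a locally constant function of $y$. As $Y$ is connected, it is constant. Now use Lemma \ref{iso}.
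\end{proof}

\section{Representability of $\DAut(X)$}

\begin{theorem}\label{main}
Let $X$ be a proper superscheme. Then $\DAut(X)$ is a locally algebraic group superscheme. The map $(f,L)\mapsto K(f,L)$ identifies $\Aut(X)\ltimes\PIC(X)$ with an open and closed group supersubscheme of $\DAut(X)$.
\end{theorem}
\begin{proof}
Let $\mathbb{H}=\Aut(X)\ltimes\PIC(X)$, with the group law (\ref{law}). It is a locally algebraic group superscheme by Zubkov's theorem and Proposition \ref{picard}. By the uniqueness in Lemma \ref{graph}, it is a group subfunctor of $\DAut(X)$. Choose kernels $P_i$, $i\in I$, which represent the left cosets of $\mathbb{H}(\Bbbk)$ in $\DAut(X)(\Bbbk)$, one of them being $\cO_\Delta$. We claim that the morphism of functors
\[\coprod_{i\in I}\mathbb{H}\to\DAut(X),\qquad (i,h)\mapsto P_i\circ h,\]
is an isomorphism, where the coproduct is taken among superschemes. Both sides turn finite disjoint unions into products, so it is enough to evaluate them on a connected $S$. Injectivity follows by restricting to a closed point of $S$, which determines $i$.

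Let $P$ be an invertible kernel over $S$. For a closed point $s\in S$ let $i(s)$ be the index of the coset of $P_s$, and set $R=P_{i(s)}^{-1}\circ P$. All closed points of $X\times\{s\}$ are good for $R$. By Lemma \ref{graph} and the properness of $X$, the same is true for $X\times S'$, where $S'$ is a neighborhood of $s$. Lemma \ref{iso} shows that $R_{s'}\in\mathbb{H}(\Bbbk)$ for every closed point $s'\in S'$. Thus $i(s)$ is locally constant, and hence constant. It follows that all closed points of $X_S$ are good for $R$. By Lemma \ref{iso} again, $R\in\mathbb{H}(A)$. This proves surjectivity.

The group structure on the representing superscheme comes from Yoneda's lemma.
\end{proof}

\begin{cor}\label{invariant}
An invertible kernel between proper superschemes $X$ and $Y$ induces an isomorphism of algebraic group superschemes
\[\Aut(X)^0\ltimes\PIC(X)^0\simeq\Aut(Y)^0\ltimes\PIC(Y)^0 .\]
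In particular, the Lie superalgebra $\mathrm{H}^0(X,\mathcal{T}_X)\ltimes\mathrm{H}^1(X,\cO_X)$ is a derived invariant.
\end{cor}
\begin{proof}
Conjugation by the kernel is an isomorphism $\DAut(X)\simeq\DAut(Y)$. Restrict it to the identity components.
\end{proof}

Zubkov's smoothness criterion can now be transferred from one partner to another.

\begin{cor}
If $\mathrm{H}^1(X,\mathcal{T}_X)=0$ and $\mathrm{H}^2(X,\cO_X)_0=0$, then $\Aut(Y)$ and $\PIC(Y)$ are smooth for every Fourier--Mukai partner $Y$ of $X$.
\end{cor}
\begin{proof}
The first assumption makes $\Aut(X)$ smooth. The second makes the Picard scheme of $X_0$ smooth, and hence $\PIC(X)$ as well. As superschemes, $\Aut(Y)^0$ and $\PIC(Y)^0$ are retracts of $\DAut(X)^0$, so they are formally smooth. The other components are their translates.
\end{proof}

\section{Derived invariants of $X_{ev}$}

In this section and the next one, proper superschemes are assumed to be smooth. Their bosonic reductions are then smooth proper varieties.

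A \emph{$K$-correspondence} from a smooth proper variety $M$ to another one $M'$ is an element of $K_0(M\times M')$. Such correspondences are composed by the same formula as kernels. We say that $M$ and $M'$ have the same \emph{$K$-motive} if they are isomorphic in the resulting category (cf. \cite{manin}). Let $e(M)$ denote the $\ell$-adic Euler characteristic of $M$.

\begin{pr}\label{motive}
If $X$ and $Y$ are derived equivalent, then $X_{ev}$ and $Y_{ev}$ have the same $K$-motive. In particular, $e(X_{ev})=e(Y_{ev})$.
\end{pr}
\begin{proof}
For a smooth proper variety $T$, let $G(T\times Y)$ be the Grothendieck group of $D^b(T\times Y)$ modulo the relations $[\Pi F]=[F]$. D\'evissage along the powers of $\mathcal{J}_Y$ identifies it with $K_0(T\times Y_{ev})$. For a kernel $P$ from $X$ to $Y$, let $P^{\flat}$ be its derived restriction to $X_{ev}\times Y$. This complex is bounded, because $P$ has finite Tor-dimension over $X$. Let $\kappa(P)\in K_0(X_{ev}\times Y_{ev})$ be its class. Clearly $\kappa(\cO_{\Delta})$ is the identity correspondence.

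Let $Q$ be a kernel from $Y$ to $Z$. The exact functor $R\mapsto Q\circ R$ from $D^b(T\times Y)$ to $D^b(T\times Z)$ induces a map $G(T\times Y)\to G(T\times Z)$. If $R$ comes from $T\times Y_{ev}$, then the projection formula identifies $Q\circ R$ with the composition of $Q^{\flat}$ and $R$ over $Y_{ev}$. Since $R$ is perfect on $T\times Y_{ev}$, composition with $R$ is an exact functor $D^b(Y_{ev}\times Z)\to D^b(T\times Z)$. Therefore $[Q\circ R]=\kappa(Q)\circ[R]$. Such objects $R$ generate $G(T\times Y)$, so this formula holds for all $R$.

Take $T=X_{ev}$ and $R=P^{\flat}$. Since $(Q\circ P)^{\flat}\simeq Q\circ P^{\flat}$, we obtain $\kappa(Q\circ P)=\kappa(Q)\circ\kappa(P)$. Thus $\kappa$ takes invertible kernels to invertible $K$-correspondences.

By the Grothendieck--Riemann--Roch theorem, the class $\mathrm{ch}(\kappa(P))\sqrt{\mathrm{td}}$ then induces an isomorphism between the $\ell$-adic cohomology of $X_{ev}$ and that of $Y_{ev}$. This isomorphism preserves the parity of degrees, whence the last statement.
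\end{proof}

\begin{lm}\label{affine}
Let $M$ be a smooth proper variety with $e(M)\neq 0$. Then the algebraic group $\Aut(M)^0_{red}$ is affine.
\end{lm}
\begin{proof}
This group acts on the Albanese variety of $M$ by translations. The kernel of this action is affine by the theorem of Nishi and Matsumura \cite{mats}. Every element of the group has Lefschetz number $e(M)$, hence a fixed point. So it induces the zero translation.
\end{proof}

\section{Reconstruction}

Let $X$ be smooth and proper of dimension $n|m$, and let $\omega_X$ be its Berezinian sheaf. It is an invertible sheaf whose restriction to $X_{ev}$ is, up to parity, $\omega_{X_{ev}}\otimes\det(\mathcal{J}_X/\mathcal{J}_X^2)^{-1}$. By \cite[Section 3]{brp}, the dualizing complex of $X$ is $\omega_X[n]$. Hence $-\otimes\omega_X[n]$ is a Serre functor of $\mathrm{Perf}(X)$.

For an integral closed curve $C\subseteq X_{ev}$, let $\nu:\widetilde{C}\to X$ be the morphism from its normalization. We forget the parity of sheaves pulled back to $\widetilde{C}$.

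\begin{lm}\label{torsion}
Let $G\in D^b(X)$ and $C\subseteq\Supp(G)$. There is an integer $r>0$ with the following property. If $L$ is an invertible sheaf such that $G\otimes L$ is isomorphic to $G$ or to $\Pi G$, then $(\nu^*L)^{\otimes r}$ is trivial.
\end{lm}
\begin{proof}
Choose a cohomology sheaf $H$ of $G$ whose support contains $C$. The ordinary inverse image of $H$ on $\widetilde{C}$, modulo torsion, is a vector bundle $V$ of some rank $r>0$. We have $V\otimes\nu^*L\simeq V$, and it remains to take determinants.
\end{proof}

\begin{lm}\label{serre}
Let $P$ be an invertible kernel from $Y$ to $X$. Then $\dim X_{ev}=\dim Y_{ev}$. Moreover, $\nu^*\omega_X$ is torsion for every closed point $y\in Y$ and every curve $C\subseteq\Supp(\Phi_P(\Bbbk(y)))$.
\end{lm}
\begin{proof}
The sheaf $\Bbbk(y)$ is in general not perfect, so we first replace it. Let $n'=\dim Y_{ev}$, and let $\Lambda_y$ be the quotient of $\cO_{Y,y}$ by a system of $n'$ even coordinates at $y$. It is an exterior algebra. As a skyscraper sheaf it is perfect, being resolved by a Koszul complex. Set $G=\Phi_P(\Lambda_y)$.

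An equivalence commutes with Serre functors, and $\Lambda_y\otimes\omega_Y\simeq\Pi^{\varepsilon}\Lambda_y$ for some $\varepsilon$. Therefore
\[G\otimes\omega_X[n]\simeq\Pi^{\varepsilon}G[n'].\]
Since $G$ is bounded and nonzero, $n=n'$. By Lemma \ref{torsion}, $\nu^*\omega_X$ is torsion for all curves in $\Supp(G)$.

Finally, $\Bbbk(y)$ has a left resolution by finite direct sums of copies of $\Lambda_y$ and $\Pi\Lambda_y$. As $\Phi_P$ has finite amplitude, each cohomology sheaf of $\Phi_P(\Bbbk(y))$ is computed by a finite part of this resolution. Hence $\Supp(\Phi_P(\Bbbk(y)))\subseteq\Supp(G)$.
\end{proof}

\begin{lm}\label{albanese}
Let $P$ be an invertible kernel from $Y$ to $X$, and assume that $e(X_{ev})\neq 0$. Then for every closed point $y\in Y$ and every curve $C\subseteq\Supp(\Phi_P(\Bbbk(y)))$, the map $\nu^*:\PIC(X)^0(\Bbbk)\to\Pic(\widetilde{C})$ is trivial.
\end{lm}
\begin{proof}
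Let $B$ be the smooth connected algebraic group $(\PIC(X)^0_{ev})_{red}$. Corollary \ref{invariant} gives a homomorphism
\[B\to(\Aut(Y)\ltimes\PIC(Y))_{ev}\to\Aut(Y_{ev}),\]
where the first arrow is conjugation by $P$. By Proposition \ref{motive} and Lemma \ref{affine}, its image is affine. Let $B'$ be the reduced identity component of its kernel. Then $B/B'$ is affine as well.

The image of $\nu^*:B\to\mathrm{Jac}(\widetilde{C})$ is an abelian variety. Its quotient by $\nu^*(B')$ is also a quotient of the affine group $B/B'$, so it is trivial. Thus $\nu^*(B')=\nu^*(B)$.

For $L\in B'(\Bbbk)$ we have $K(\mathrm{id},L)\circ P\simeq P\circ K(f,M)$, where $f$ fixes all points of $Y$. Applying both sides to $\Bbbk(y)$, we get
\[\Phi_P(\Bbbk(y))\otimes L\simeq\Phi_P(\Bbbk(y)).\]
By Lemma \ref{torsion}, all points of the abelian variety $\nu^*(B')$ are killed by one positive integer. So this abelian variety is zero.
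\end{proof}

\begin{theorem}\label{reconstruction}
Let $X$ be a smooth proper superscheme. Assume that every integral closed curve $C\subseteq X_{ev}$ satisfies at least one of the following conditions:
\begin{enumerate}
\item[(a)] $\nu^*\omega_X$ is not torsion in $\Pic(\widetilde{C})$;
\item[(b)] $e(X_{ev})\neq 0$, and the map $\nu^*:\PIC(X)^0(\Bbbk)\to\Pic(\widetilde{C})$ is not trivial.
\end{enumerate}
Then every invertible kernel from a smooth proper superscheme $Y$ to $X$ is standard. In particular, $Y\simeq X$, and
\[\DAut(X)\simeq(\Aut(X)\ltimes\PIC(X))\times\mathbb{Z}\times\mathbb{Z}_2 .\]
\end{theorem}
\begin{proof}
Let $P$ be such a kernel. By Lemmas \ref{serre} and \ref{albanese}, the support of $\Phi_P(\Bbbk(y))$ contains no curve, so it is finite. Hence $P$ is standard by Lemma \ref{finite support}. For $Y=X$ this means that the central elements $\Pi^{\varepsilon}\cO_{\Delta}[d]$ can be taken as the coset representatives in the proof of Theorem \ref{main}.
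\end{proof}

Recall that $X$ is \emph{projected} if the closed immersion $X_{ev}\to X$ has a retraction.

\begin{cor}\label{three cases}
The conclusions of Theorem \ref{reconstruction} hold in each of the following cases:
\begin{enumerate}
\item $\omega_X|_{X_{ev}}$ is ample or anti-ample;
\item $X$ is projected, the Albanese morphism of $X_{ev}$ is finite, and $e(X_{ev})\neq 0$;
\item $X_{ev}$ is a curve of genus at least two.
\end{enumerate}
In the last case the group scheme $\Aut(X)_{ev}$ is affine and algebraic.
\end{cor}
\begin{proof}
In the first case every curve satisfies (a). In the second case there is a morphism from $X$ to an abelian variety which is nonconstant on every curve. Pulling back algebraically trivial line bundles, we obtain (b).

In the third case $e(X_{ev})\neq 0$, and the only curve is $X_{ev}$. Let $T$ be a nonempty affine open subset of its Jacobian. The Poincar\'e bundle on $X_{ev}\times T$ lifts to the nilpotent thickening $X_0\times T$, since coherent sheaves on $X_{ev}\times T$ have no $\mathrm{H}^2$. By Proposition \ref{picard} we get a morphism $T\to\PIC(X)$ whose composition with $\nu^*$ is nonconstant. As $T$ is connected, (b) follows.

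The last statement follows from Proposition \ref{kernel}, because $\Aut(X_{ev})$ is finite and \'etale.
\end{proof}

\begin{rem}
For any smooth proper variety $M$, the superscheme $(M,\Lambda\Omega^1_M)$ has trivial Berezinian up to parity. Corollary \ref{three cases}(2) reconstructs it whenever $M$ has a finite Albanese morphism and $e(M)\neq 0$. For example, $M$ can be any product of curves of genus at least two.
\end{rem}

\section{Odd projective duality}

Let $T$ be a proper superscheme, not necessarily smooth. For a locally free supermodule $\mathcal{V}$ on $T$, let $\mathbb{P}(\mathcal{V})\to T$ be the superscheme of subbundles of rank $1|0$ in $\mathcal{V}$. Assume that $\mathcal{V}$ has rank $r|r$ with $r\geq 2$, and set
\[X=\mathbb{P}(\mathcal{V}),\qquad Y=\mathbb{P}(\Pi\mathcal{V}^*).\]
The odd pairing between $\mathcal{V}$ and $\Pi\mathcal{V}^*$ defines an odd section $\sigma$ of $\cO(1,1)$ on $X\times_TY$. Locally on $T$ there are homogeneous coordinates $(x_i|\theta_i)$ on $X$ and $(y_i|\eta_i)$ on $Y$ such that
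\[\sigma=\sum_{1\leq i\leq r}(x_i\eta_i+\theta_iy_i).\]
Let $Z$ be the zero locus of $\sigma$. Note that $Z$ has the same underlying space as $X\times_TY$.

Locally $\sigma$ is a member of a system of odd coordinates. Hence $\cO_Z$ has the infinite resolution
\begin{equation}\label{resolution}
\ldots\stackrel{\sigma}{\to}\cO(-2,-2)\stackrel{\sigma}{\to}\Pi\cO(-1,-1)\stackrel{\sigma}{\to}\cO_{X\times_TY}.
\end{equation}
Let $\mathcal{L}=\cO_X(-1)$ be the tautological subbundle. Then $Z\to X$ is the projective superbundle $\mathbb{P}(\Pi(\mathcal{V}/\mathcal{L})^*)$, with fiber $\mathbb{P}^{r-1|r-1}$. The same holds for $Z\to Y$ by symmetry. In particular, $Z$ is flat over $X$ and over $Y$, so $\cO_Z$ is a kernel from $X$ to $Y$.

\begin{lm}\label{cohomology}
Let $p$ be a projective superbundle with fiber $\mathbb{P}^{r-1|r-1}$, and let $j\geq 0$. Then $R^ip_*\cO(-1-j)=0$ for $i\neq r-1$. The sheaf $\mathcal{M}=R^{r-1}p_*\cO(-1)$ is invertible, and the multiplication
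\[p_*\cO(j)\otimes R^{r-1}p_*\cO(-1-j)\to\mathcal{M}\]
is a perfect pairing.
\end{lm}
\begin{proof}
The statement is local on the base. Let $(y_1,\ldots,y_r|\eta_1,\ldots,\eta_{r-1})$ be homogeneous coordinates. The \v{C}ech complex of $\oplus_t\cO(t)$ is that of the ordinary projective space, tensored with $\Lambda(\eta_1,\ldots,\eta_{r-1})$. So $\mathrm{H}^0$ has the basis $y^a\eta^I$ with all $a_i\geq 0$, the group $\mathrm{H}^{r-1}$ has the basis $y^a\eta^I$ with all $a_i<0$, and there is no other cohomology. In $\mathrm{H}^{r-1}$ the only monomial of degree $-1$ is $(y_1\cdots y_r)^{-1}\eta_1\cdots\eta_{r-1}$. The two monomial bases are dual to each other up to signs.
\end{proof}

\begin{theorem}\label{duality}
The kernel $\cO_Z$ is invertible. Thus $\mathbb{P}(\mathcal{V})$ and $\mathbb{P}(\Pi\mathcal{V}^*)$ are derived equivalent.
\end{theorem}
\begin{proof}
Let $Q$ be the sheaf $\cO_Z\otimes\cO_Y(-1)$, regarded as a kernel from $Y$ to $X$. Since $Z$ is flat over $Y$, the composition $Q\circ\cO_Z$ is the direct image of $\cO_{Z\times_YZ}\otimes\cO_Y(-1)$ on $X\times X$. We regard $Z\times_YZ$ as a closed supersubscheme of $Z\times_TX=Z\times_Y(Y\times_TX)$, and compute this direct image by means of the projective superbundle
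\[p:Z\times_TX\to X\times_TX .\]

Let $\mathcal{L}_1$ and $\mathcal{L}_2$ be the two tautological bundles on $X\times_TX$. The bundle $\mathcal{N}=(\mathcal{V}/\mathcal{L}_1)\otimes\mathcal{L}_2^{-1}$ has rank $r-1|r$. It has a canonical even section $s$, whose zero locus is the diagonal.

By flatness, the inverse image of (\ref{resolution}) gives a resolution of $\cO_{Z\times_YZ}\otimes\cO_Y(-1)$. Its term of degree $-j$ is
\[\Pi^j\cO_Y(-1-j)\otimes\mathcal{L}_2^{j}.\]
We have $p_*(\cO_Y(j)\otimes\mathcal{L}_2^{-j})=\mathrm{Sym}^j(\Pi\mathcal{N})$. For $j=1$ this identification takes the section $\sigma$, which defines the differential, to $\Pi s$. Lemma \ref{cohomology} now gives
\[Q\circ\cO_Z\simeq\mathcal{K}\otimes\mathcal{M}[1-r],\]
where $\mathcal{K}$ is the termwise dual of the complex
\[\cO\to\Pi\,\mathrm{Sym}^1(\Pi\mathcal{N})\to\Pi^2\,\mathrm{Sym}^2(\Pi\mathcal{N})\to\ldots\]
whose differential is multiplication by $\Pi s$.

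In a local basis of $\mathcal{N}$, let $a_1,\ldots,a_{r-1}$ be the even components of $s$ and let $\alpha_1,\ldots,\alpha_r$ be the odd ones. Then $\mathrm{Sym}(\Pi\mathcal{N})$ is freely generated by odd elements $\xi_1,\ldots,\xi_{r-1}$ and even elements $u_1,\ldots,u_r$, and $\Pi s=\sum a_i\xi_i+\sum\alpha_ju_j$. Up to signs, $\mathcal{K}$ is therefore the tensor product of the complexes
\[\cO\stackrel{a_i}{\to}\cO\qquad\mbox{and}\qquad\ldots\stackrel{\alpha_j}{\to}\cO\stackrel{\alpha_j}{\to}\Pi\cO\stackrel{\alpha_j}{\to}\cO .\]
Away from the diagonal, one of the $a_i$ is locally invertible, so $\mathcal{K}$ is acyclic. Near the diagonal, the basis can be chosen so that the $a_i$ and $\alpha_j$ are the differences of the affine coordinates on the two factors. There $\mathcal{K}$ resolves $\cO/(a_i,\alpha_j)$. Hence the natural map $\mathcal{K}\to\cO_\Delta$ is a quasi-isomorphism.

We have shown that $Q\circ\cO_Z$ is a shift of an invertible sheaf on the diagonal. So $\cO_Z$ has a left inverse. The same computation, with $X$ and $Y$ interchanged, shows that the transposed kernel has a left inverse. Transposition reverses composition, so $\cO_Z$ also has a right inverse.
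\end{proof}

\begin{cor}\label{bundles}
Let $E$ and $F$ be vector bundles of the same rank $r\geq 2$ on a smooth projective variety $T$. Then $\mathbb{P}(E)$ and $\mathbb{P}(F)$ are the bosonic reductions of two derived equivalent smooth superprojective superschemes of odd dimension $r$.
\end{cor}
\begin{proof}
Take $\mathcal{V}=E\oplus\Pi F^*$. Then $\Pi\mathcal{V}^*=F\oplus\Pi E^*$.
\end{proof}

\begin{rem}
Let $T=\mathbb{P}^1$, $E=\cO\oplus\cO$ and $F=\cO\oplus\cO(1)$. We get partners of dimension $2|2$ whose reductions are $\mathbb{P}^1\times\mathbb{P}^1$ and the blow-up of $\mathbb{P}^2$ at a point. These Fano surfaces are not derived equivalent, by \cite{bo}. Over $\mathbb{C}$ they are not homeomorphic, since one intersection form is even and the other is odd.

If $T$ is a point, we get a nonstandard autoequivalence of $\mathbb{P}^{r-1|r}$. Together with Corollary \ref{three cases}(1), this shows that for $n\geq 1$ the superspace $\mathbb{P}^{n|m}$ has nonstandard autoequivalences if and only if $m=n+1$.
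\end{rem}

\section{Supercurves of genus one}

Let $X$ be a smooth proper superscheme of dimension $1|m$. By Theorem \ref{reconstruction}, it can have a smooth partner other than itself only if $X_{ev}$ has genus at most one and $\omega_X|_{X_{ev}}$ is torsion. We show that such partners exist. The examples are modelled on Uehara's partners of elliptic ruled surfaces \cite{uehara}.

For a line bundle $N$ on a curve $C$, let $C_N$ be the supercurve $(C,\cO_C\oplus\Pi N)$ of dimension $1|1$.

\begin{lm}\label{mukai}
Let $C$ be an elliptic curve, let $N\in\Pic(C)$ have finite order $r$, and let $d$ be coprime to $r$. Then there is a vector bundle $\mathcal{E}$ on $C\times C$ which is an invertible kernel and satisfies $\mathcal{E}\otimes\mathrm{pr}_1^*N\simeq\mathcal{E}\otimes\mathrm{pr}_2^*N^d$. Its inverse is a shift of a vector bundle.
\end{lm}
\begin{proof}
Identify $\DAut(C)^0=C\times\mathrm{Jac}(C)$ with $C\times C$. The Poincar\'e bundle and tensoring with a line bundle of degree one act on this group by conjugation, through two matrices which generate $\mathrm{SL}_2(\mathbb{Z})$ \cite[Section 3]{mukai}. Choose integers $a$ and $c$ with $ad-rc=1$. Then there is an invertible kernel $\mathcal{E}$ which acts by
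\[(u,L)\mapsto(au+rL,\ cu+dL).\]
It sends $(0,N)$ to $(0,N^d)$, which gives the required isomorphism.

The map $(u,L)\mapsto(u,au+rL)$ is surjective. So every translation of $C\times C$ preserves $\mathcal{E}$ up to tensoring with a line bundle. Hence all cohomology sheaves of $\mathcal{E}$ are locally free. The complex $\Phi_{\mathcal{E}}(\Bbbk(x))$ is indecomposable, and a complex on a smooth curve is the direct sum of its shifted cohomology sheaves. Therefore $\mathcal{E}$ has only one cohomology sheaf, which we shift to degree zero. The same argument applies to the inverse kernel.
\end{proof}

\begin{theorem}
Let $C$ be an elliptic curve and let $N\in\Pic(C)$ have finite order $r$. Then $C_N$ and $C_{N^d}$ are derived equivalent for every $d$ coprime to $r$. Consequently, smooth proper supercurves of dimension $1|1$ can have arbitrarily many pairwise non-isomorphic Fourier--Mukai partners.
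\end{theorem}
\begin{proof}
Set $X=C_N$ and $Y=C_{N^d}$. With $\mathcal{E}$ as in Lemma \ref{mukai}, put
\[P=\mathcal{E}\oplus\Pi(\mathcal{E}\otimes\mathrm{pr}_1^*N)\simeq\mathcal{E}\oplus\Pi(\mathcal{E}\otimes\mathrm{pr}_2^*N^d).\]
Let the odd functions of $X$ and of $Y$ map the first summand to the second one, by means of the first and the second presentation respectively, and let them annihilate the second summand. This makes $P$ an $\cO_{X\times Y}$-supermodule. Over $X$ it is isomorphic to $\cO_X\otimes_{\cO_C}\mathcal{E}$, and similarly over $Y$. So $P$ is flat over both factors, and it is a kernel.

Let $\mathcal{F}$ be the vector bundle which is inverse to $\mathcal{E}$ up to shift. It satisfies $\mathcal{F}\otimes\mathrm{pr}_1^*N^d\simeq\mathcal{F}\otimes\mathrm{pr}_2^*N$, so it gives a kernel $Q$ from $Y$ to $X$ in the same way.

By flatness, $\mathrm{pr}_{12}^*P\otimes\mathrm{pr}_{23}^*Q$ is a sheaf $\mathcal{G}$. Its even component is the vector bundle $\mathcal{G}_0=\mathrm{pr}_{12}^*\mathcal{E}\otimes\mathrm{pr}_{23}^*\mathcal{F}$ on $C\times C\times C$. For $i=1$ and $i=3$, multiplication by odd functions is an isomorphism $\mathrm{pr}_i^*N\otimes\mathcal{G}_0\to\mathcal{G}_1$. Now take the direct image and use the projection formula. Up to shift, $Q\circ P$ is a sheaf $\mathcal{H}$ such that $\mathcal{H}_0$ is the structure sheaf of the diagonal of $C$, and both multiplications $\mathrm{pr}_i^*N\otimes\mathcal{H}_0\to\mathcal{H}_1$ are isomorphisms. They differ by an automorphism of $N$. Thus $\mathcal{H}$ is the structure sheaf of the graph of an automorphism of $X$, and $Q\circ P$ is invertible. By symmetry, so is $P\circ Q$. Hence $P$ is invertible.

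An isomorphism $C_{N^d}\simeq C_{N^{d'}}$ induces an automorphism of $C$ which carries one line bundle to the other. Translations act trivially on $\mathrm{Jac}(C)$, and at most $12$ automorphisms of $C$ fix the origin. So we obtain at least $\varphi(r)/12$ isomorphism classes, where $\varphi$ is Euler's function. This number is unbounded as $N$ varies.
\end{proof}

The even dimension of a smooth proper superscheme is a derived invariant by Lemma \ref{serre}. In all our examples the partners also have the same odd dimension, but we have no general argument for this.

\begin{question}
Do derived equivalent smooth proper superschemes always have the same odd dimension?
\end{question}

\begin{thebibliography}{99}

\bibitem{ballard} M. R. Ballard, {\em Derived categories of sheaves on singular schemes with an application to reconstruction}, Adv. Math. 227 (2011), 895--919.

\bibitem{bo} A. Bondal and D. Orlov, {\em Reconstruction of a variety from the derived category and groups of autoequivalences}, Compositio Math. 125 (2001), 327--344.

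\bibitem{bo2} A. Bondal and D. Orlov, {\em Semiorthogonal decomposition for algebraic varieties}, arXiv:alg-geom/9506012.

\bibitem{brp} U. Bruzzo, D. Hern\'andez Ruip\'erez and A. Polishchuk, {\em Notes on fundamental algebraic supergeometry. Hilbert and Picard superschemes}, Adv. Math. 415 (2023), 108890.

\bibitem{manin} Yu. I. Manin, {\em Correspondences, motifs and monoidal transformations}, Math. USSR Sb. 6 (1968), 439--470.

\bibitem{mats} H. Matsumura, {\em On algebraic groups of birational transformations}, Atti Accad. Naz. Lincei Rend. Cl. Sci. Fis. Mat. Natur. (8) 34 (1963), 151--155.

\bibitem{mats-oort} H. Matsumura and F. Oort, {\em Representability of group functors, and automorphisms of algebraic schemes}, Invent. Math. 4 (1967), 1--25.

\bibitem{mr} I. Mirkovi\'c and S. Riche, {\em Linear Koszul duality}, Compositio Math. 146 (2010), 233--258.

\bibitem{mukai} S. Mukai, {\em Duality between $D(X)$ and $D(\hat{X})$ with its application to Picard sheaves}, Nagoya Math. J. 81 (1981), 153--175.

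\bibitem{murre} J. P. Murre, {\em On contravariant functors from the category of preschemes over a field into the category of abelian groups (with an application to the Picard functor)}, Publ. Math. IH\'ES 23 (1964), 5--43.

\bibitem{perry} A. Perry, {\em The semiregularity theorem for equivariant noncommutative varieties}, arXiv:2604.00511.

\bibitem{ps} M. Popa and C. Schnell, {\em Derived invariance of the number of holomorphic $1$-forms and vector fields}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) 44 (2011), 527--536.

\bibitem{rosay} F. Rosay, {\em Some remarks on the group of derived autoequivalences}, arXiv:0907.3880.

\bibitem{rouq} R. Rouquier, {\em Automorphismes, graduations et cat\'egories triangul\'ees}, J. Inst. Math. Jussieu 10 (2011), 713--751.

\bibitem{tv} B. To\"en and M. Vaqui\'e, {\em Moduli of objects in dg-categories}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) 40 (2007), 387--444.

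\bibitem{uehara} H. Uehara, {\em Fourier--Mukai partners of elliptic ruled surfaces}, Proc. Amer. Math. Soc. 145 (2017), 3221--3232.

\bibitem{zub} A. N. Zubkov, {\em Automorphism group functors of algebraic superschemes}, arXiv preprint, September 2023.

\end{thebibliography}
\end{document}
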